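\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}

\title[Topologically trivial automorphisms of order three]{Topologically trivial automorphisms of order three on surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct simply connected minimal complex surfaces of general type with an automorphism of order three that acts trivially on integral cohomology.
There is such a surface with $K^2=13n$ and $p_g=2n+1$ for every $n\geq1$, and one with $K^2=p_g=1$.
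Thus the group of cohomologically trivial automorphisms of a surface of general type can have more than two elements.
Together with results of Cai, this shows that the primes occurring in these groups for arbitrarily large $\chi(\mathcal O)$ are exactly $2$ and $3$.
Our automorphisms are topologically isotopic to the identity.
The surfaces are obtained by twisting a pencil of genus three curves on an abelian surface by an automorphism of order six.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Summary}

An automorphism of a smooth complex projective surface $S$ is \emph{cohomologically trivial} if it acts as the identity on $H^*(S;\Z)$, and \emph{numerically trivial} if it acts as the identity on $H^*(S;\Q)$.
These automorphisms form groups
\[
\Aut_\Z(S)\subset\Aut_\Q(S)\subset\Aut(S).
\]
For a curve of genus at least two, the corresponding two subgroups are trivial, which is why level structures remove the automorphisms from the moduli problem.
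Starting with Peters~\cite{Pet79}, many authors have studied how far this fails for surfaces of general type.

The group $\Aut_\Q(S)$ can be fairly large, but examples with nontrivial $\Aut_\Z(S)$ are scarce.
To our knowledge, $\Aut_\Z(S)$ has order at most two in all previously known examples of general type, and it has been open whether this always holds.
We show that it does not.

\begin{itemize}
\item[(i)] We construct an unbounded sequence of simply connected surfaces of general type with $\Aut_\Z(S)\cong\Z/3$ (Theorem~\ref{thm:main}).
No other nontrivial group of odd order can occur in an unbounded sequence (Corollary~\ref{cor:primes}).
\item[(ii)] These automorphisms are isotopic to the identity through homeomorphisms (Corollary~\ref{cor:top}).
\end{itemize}

We do not determine whether they are \emph{smoothly} isotopic to the identity.

\subsection{Cohomologically trivial automorphisms}

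Cai~\cite{Cai04} proved that a minimal surface of general type satisfies
\begin{equation}\label{eq:cai}
|\Aut_\Q(S)|\leq4\qquad\text{if }\chi(\mathcal O_S)>188.
\end{equation}
For irregular surfaces there are more precise results by Cai--Liu--Zhang~\cite{CLZ13} and Cai--Liu~\cite{CL18}.
On the side of examples, Cai~\cite{Cai07} found surfaces of general type with arbitrarily large invariants that have a cohomologically trivial involution.
Catanese and Frapporti~\cite{CF} studied surfaces isogenous to a product with $p_g=q=0$.
They found one with $|\Aut_\Q(S)|=192$ and one with $\Aut_\Z(S)\cong\Z/2$.
Our main result is the following.

\begin{thm}\label{thm:main}
For every integer $n\geq0$ there is a simply connected minimal surface of general type $S_n$ with
\[
p_g(S_n)=2n+1,\qquad
K_{S_n}^2=\begin{cases}13n& (n\geq1),\\ 1&(n=0),\end{cases}
\]
and an automorphism $\alpha$ of $S_n$ of order three that acts trivially on $H^*(S_n;\Z)$.
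For $n\geq1$, we have
\[
\Aut_\Z(S_n)=\Aut_\Q(S_n)=\langle\alpha\rangle\cong\Z/3.
\]
\end{thm}

This determines the primes that occur in the range of \eqref{eq:cai}.

\begin{cor}\label{cor:primes}
Let $p$ be a prime.
There are minimal surfaces of general type with arbitrarily large $\chi(\mathcal O_S)$ and a cohomologically trivial automorphism of order $p$ if and only if $p\in\{2,3\}$.
The only nontrivial group of odd order that occurs as $\Aut_\Z(S)$ for such surfaces with arbitrarily large $\chi(\mathcal O_S)$ is $\Z/3$.
\end{cor}

\begin{proof}
The restrictions follow from \eqref{eq:cai}.
Existence is due to Cai~\cite{Cai07} for $p=2$, and is given by Theorem~\ref{thm:main} for $p=3$.
\end{proof}

\subsection{Isotopy to the identity}

Following Catanese~\cite{Cat13}, a compact complex manifold is \emph{rigidified} if its only automorphism that is smoothly isotopic to the identity is the identity itself.
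This condition arises in comparing Teichm\"uller space with Kuranishi space, and Catanese asked whether surfaces of general type satisfy it.
The variants in which smooth isotopy is replaced by weaker relations are studied by Catanese--Liu~\cite{CatL21}.
In the topological category, our examples give:

\begin{cor}\label{cor:top}
The automorphism $\alpha$ of $S_n$ is isotopic to the identity through homeomorphisms.
In particular, a surface of general type can have an automorphism of order three that is homotopic to the identity.
\end{cor}

\begin{proof}
An orientation-preserving homeomorphism of a closed simply connected 4-manifold that acts trivially on integral homology is topologically isotopic to the identity.
This is a theorem of Quinn~\cite{Q86}, whose proof was corrected in \cite{GGHKP}.
Apply it to $\alpha$.
\end{proof}

A diffeomorphism that is topologically, but not smoothly, isotopic to the identity is called \emph{exotic}.
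Such diffeomorphisms of 4-manifolds were first found by Ruberman~\cite{Rub98}.
Since $\alpha^3=1$, Corollary~\ref{cor:top} leaves two possibilities for each $n$.
Either $S_n$ is not rigidified, or $\alpha$ is a holomorphic exotic diffeomorphism whose smooth mapping class has order three.

\subsection{Methods}

By the Lefschetz formula, an automorphism of finite order of a simply connected surface is cohomologically trivial exactly when the complement of its fixed locus has Euler characteristic zero.
We start with a genus three fibration $f:Z\to\PP^1$ on a blown-up abelian surface, with a fiberwise automorphism $\tau$ of order three (Section~\ref{sec:pencil}).
Outside the fiber at infinity, the critical points of $f$ are precisely the isolated fixed points of $\tau$.
The Euler characteristic condition therefore holds over $\C^*$, and it continues to hold there after cyclic base change and twisting.

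We twist at $0$ and $\infty$ by the automorphism $-\tau$ of order six (Section~\ref{sec:twist}).
Since $\tau$ is a power of $-\tau$, the Euler characteristic condition then holds on the two remaining fibers.
Since $1+\tau$ is invertible on the lattice of the abelian surface, the twist also kills the fundamental group.
In Section~\ref{sec:invariants} we resolve the singularities explicitly and compute the invariants.

The fibers of $f$ are cyclic triple covers of elliptic curves whose Prym varieties do not vary.
Families of this kind were studied by Pirola~\cite{Pir92} in genus four, and the genus three covers appear in the work of Frediani--Penegini--Porru~\cite{FPP16}.
The idea of twisting a fibration whose Jacobians have a constant part is present in the examples of Beauville~\cite{Bea79} and Cai~\cite{Cai07}.
The proof of Theorem~\ref{thm:main} does not rely on the results of these papers.
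We use the standard facts on surfaces and cyclic quotient singularities in \cite{BHPV}.

\section{A pencil of genus three curves}\label{sec:pencil}

Throughout, $e(\cdot)$ denotes the topological Euler characteristic, which is additive for decompositions into complex algebraic subvarieties.
Put $\epsilon=e^{\pi i/3}$ and $\omega=\epsilon^2$.

Fix a lattice $L\subset\C$ whose Weierstrass invariant $g_2$ is nonzero.
Let $E=\C/L$, and let $\wp$ and $\zeta$ be the Weierstrass functions, so that $\zeta'=-\wp$.
Set
\[
V=\{(z_1,z_2,z_3)\in\C^3\mid z_1+z_2+z_3=0\},\qquad
\Lambda=V\cap L^3,\qquad A=V/\Lambda.
\]
The abelian surface $A$ consists of the triples of points of $E$ with sum zero.
It has commuting automorphisms
\[
\tau(z_1,z_2,z_3)=(z_2,z_3,z_1),\qquad \iota(z)=-z,
\]
and on $V$ we have
\begin{equation}\label{eq:tau}
1+\tau+\tau^2=0.
\end{equation}

Consider the function
\[
w=\zeta(z_1)+\zeta(z_2)+\zeta(z_3).
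\]
For $\lambda\in L$, the difference $\zeta(z+\lambda)-\zeta(z)$ is independent of $z$ and additive in $\lambda$.
Hence $w$ is a meromorphic function on $A$.
It satisfies $w\circ\tau=w$ and $w\circ\iota=-w$.
Its poles are simple and lie along the three elliptic curves $E_j=\{z_j\in L\}$, any two of which meet only at the origin.
Away from the origin, $w$ is a morphism to $\PP^1$.

Introduce linear coordinates $(u,v)$ on $V$ by $z_j=\omega^ju+\omega^{-j}v$.
Then
\[
\tau(u,v)=(\omega u,\omega^{-1}v),
\]
and the 2-form $\Omega=du\wedge dv$ is invariant under $\tau$ and $\iota$.
The function $y=v/u$ is multiplied by $\omega$ under $\tau$ and is invariant under $\iota$.

Blow up the origin of $A$, and then the two points $y=0$ and $y=\infty$ of the exceptional curve.
Call the resulting surface $Z$.
Let $\Gamma_+$ and $\Gamma_-$ be the last two exceptional curves, lying over $y=0$ and $y=\infty$ respectively.
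Let $R$ be the proper transform of the first exceptional curve.
We keep the notation $E_j$ for the proper transforms of these curves, and $\tau,\iota,\Omega$ for the lifts to $Z$.
The blow-up formula gives
\begin{equation}\label{eq:KZ}
\operatorname{div}(\Omega)=R+2\Gamma_++2\Gamma_-.
\end{equation}

\begin{lem}\label{lem:pencil}
The function $w$ defines a morphism $f:Z\to\PP^1$.
Write $F_c=f^{-1}(c)$.
\begin{enumerate}
\item The curves $\Gamma_\pm$ are sections of $f$ of self-intersection $-1$.
\item The fiber $F_\infty=R+E_1+E_2+E_3$ is reduced and has three nodes $R\cap E_j$.
The general fiber is connected of genus three.
\item The following pairs are local coordinates on $Z$:
\[
\begin{array}{c|cccc}
\text{point}&\Gamma_+\cap F_0&\Gamma_-\cap F_0&\Gamma_+\cap F_\infty&\Gamma_-\cap F_\infty\\ \hline
\text{coordinates}&(u,w)&(v,w)&(y,1/w)&(1/y,1/w)
\end{array}
\]
\item At $R\cap E_j$ there are local coordinates $(\xi,\eta)$ with $R=\{\xi=0\}$, $E_j=\{\eta=0\}$, $1/w=\xi\eta$, and $\iota(\xi,\eta)=(-\xi,\eta)$.
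\end{enumerate}
\end{lem}

\begin{proof}
We have $z_1z_2+z_2z_3+z_3z_1=-3uv$ and $z_1z_2z_3=u^3+v^3$.
Since $\zeta(z)-1/z$ is holomorphic near $0$, there is a holomorphic function $H$ near the origin of $A$ such that
\[
w=\frac{-3uv}{u^3+v^3}+H.
\]
In the chart $(u,y)$ of the first blow-up, this reads
\[
w=\frac ND,\qquad D=u(1+y^3),\qquad N=-3y+DH.
\]
The only common zero of $N$ and $D$ is $u=y=0$, and there $(N,D)$ are local coordinates.
One further blow-up therefore resolves this point, and its exceptional curve $\Gamma_+$ maps isomorphically to $\PP^1$.
The two charts along $\Gamma_+$ have coordinates $(D,w)$ and $(N,1/w)$.
In the first, $u$ is a unit multiple of $D$.
In the second, $y=-N(1-H/w)/3$ is a unit multiple of $N$ near $\Gamma_+\cap F_\infty$.
The same argument applies with $u$ and $v$ exchanged.
This proves (1) and (3).

The curve $E_j$ meets $R$ at a point $y=y_j$ with $y_j^3=-1$, and is given there by $y=y_j$.
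At this point $N$ is a unit.
So we may take $\eta=y-y_j$ and $\xi=1/(w\eta)$, which is a unit multiple of $u$.
As $w$ is odd and $\eta$ is even under $\iota$, we obtain (4).
It also follows that $F_\infty$ is as described.
It is a connected reduced curve of arithmetic genus three, which gives (2).
\end{proof}

The next lemma is the property of $f$ on which the construction rests.

\begin{lem}\label{lem:critical}
The fixed locus of $\tau$ on $Z$ consists of $\Gamma_+$, $\Gamma_-$, and the eight points $(p,p,p)$ with $p\in E$ of order three.
These eight points are exactly the critical points of $f$ outside $F_\infty$.
They are nondegenerate, and none of them lies on $F_0$.
\end{lem}

\begin{proof}
The fixed points of $\tau$ on $A$ are the points $(p,p,p)$ with $3p=0$.
The sections $\Gamma_\pm$ are preserved by $\tau$, and hence fixed pointwise because $f\circ\tau=f$.
On $R$, the map $y\mapsto\omega y$ fixes only the points on $\Gamma_\pm$.
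This proves the first assertion.

No point of a section is critical.
On $A\setminus\bigcup E_j$ we have $dw=-\sum\wp(z_j)\,dz_j$, which vanishes on $V$ exactly when
\[
\wp(z_1)=\wp(z_2)=\wp(z_3).
\]
The equality $\wp(z_i)=\wp(z_j)$ means that $z_i\equiv\pm z_j\bmod L$.
The minus sign would put the third coordinate in $L$, which is excluded.
So the critical points are the eight stated points.
At $(p,p,p)$, the Hessian of $w$ is the quadratic form
\[
-\wp'(p)\sum dz_j^2=-6\wp'(p)\,du\,dv.
\]
It is nondegenerate, since $p$ does not have order two.

Finally, the classical identity $w^2=\wp(z_1)+\wp(z_2)+\wp(z_3)$ (see \cite[Chapter~XX]{WW}) gives $w^2=3\wp(p)$ at this point.
The value $\wp(p)$ is a root of the division polynomial
\[
3x^4-\tfrac32g_2x^2-3g_3x-\tfrac1{16}g_2^2,
\]
so it is nonzero because $g_2\neq0$.
\end{proof}

Thus $F_0$ is smooth.
On each smooth fiber $F$, the automorphism $\tau$ has exactly two fixed points, and the Hurwitz formula gives
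\begin{equation}\label{eq:genus1}
g(F/\langle\tau\rangle)=1.
\end{equation}

\begin{lem}\label{lem:iota}
The fixed points of $\iota$ on $F_0$ are the two points $\Gamma_\pm\cap F_0$ and six further points, which form two $\tau$-orbits.
Its fixed locus on $F_\infty$ consists of $R$ and nine further points, which form three $\tau$-orbits.
\end{lem}

\begin{proof}
The involution $\iota$ fixes $R$ pointwise and acts on $\Gamma_\pm$ by $w\mapsto-w$.
Its other fixed points are the fifteen points of order two of $A$, none of which is fixed by $\tau$.
Each $E_j$ contains three of them.
At the remaining six, $w$ is finite and equal to $-w$.
\end{proof}

\section{Twisting the pencil}\label{sec:twist}

\subsection{The construction}

Fix $n\geq0$ and put $m=6n+3$.
Define
\[
T=\{(z,s)\in Z\times\PP^1\mid f(z)=s^m\},
\]
and write $\sigma=1/s$.
By Lemmas~\ref{lem:pencil} and~\ref{lem:critical}, $T$ is a normal projective surface.
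Its only singularities are three points $\xi\eta=\sigma^m$ of type $A_{m-1}$, lying over the nodes of $F_\infty$.
We identify the fibers of $T$ over $s=0$ and $s=\infty$ with $F_0$ and $F_\infty$.

Since $\epsilon^m=-1$, the formula
\[
\gamma(z,s)=(\iota\tau(z),\epsilon s)
\]
defines an automorphism of $T$ of order six.
Put
\[
G=\langle\gamma\rangle,\qquad X=T/G,
\]
and let $S\to X$ be the minimal resolution.
The function $h=s^6$ gives morphisms from $X$ and $S$ to $\PP^1$.
The group $G$ acts freely on the base $\C^*$, so every fiber of $h$ over $\C^*$ is isomorphic to a fiber of $f$.

The automorphism $(z,s)\mapsto(\tau(z),s)$ commutes with $G$.
It descends to $X$ and lifts to $S$, and we denote both automorphisms by $\alpha$.
On the fibers of $h$ over $\C^*$ it acts as $\tau$, so it has order three.

\begin{lem}\label{lem:toric}
All singularities of $X$ are cyclic quotient singularities and lie over $h=0$ or $h=\infty$.
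The three singular points of $T$ have the same image in $X$.
This point is resolved by a chain of $3n+1$ rational curves with self-intersections
\[
\underbrace{-2,\ldots,-2}_{3n},\,-3,
\]
read from the image of $R$ to the image of the $E_j$.
The function $1/h$ vanishes to order $3$ along every curve of this chain and along the image of $R$, and to order $6$ along the image of the $E_j$.
\end{lem}

\begin{proof}
At a smooth point of $T$ the stabilizer is cyclic and its action can be linearized, so the quotient has at worst a cyclic quotient singularity.

The three singular points are permuted transitively by $G$.
Their stabilizer is generated by $\gamma^3$, which acts on $\{\xi\eta=\sigma^m\}$ by
\[
(\xi,\eta,\sigma)\mapsto(-\xi,\eta,-\sigma).
\]
The quotient is a toric surface whose characters have basis $\eta,\sigma^2$.
On $T$, the orders of vanishing of $(\eta,\sigma^2)$ are $(0,2)$ along $R$ and $(m,2)$ along $E_j$.
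The cone of the quotient is therefore spanned by the primitive vectors $(0,1)$ and $(6n+3,2)$.

Inserting the vectors $(i,1)$ for $1\leq i\leq3n+1$ gives a subdivision into unimodular cones.
The relations
\[
(i-1,1)+(i+1,1)=2(i,1),\qquad (3n,1)+(6n+3,2)=3(3n+1,1)
\]
give the self-intersections, and show that this resolution is minimal.
The order of $1/h=(\sigma^2)^3$ along each curve is three times the second coordinate of its vector.
\end{proof}

\subsection{The fundamental group}

\begin{prop}\label{prop:pi1}
The surface $S$ is simply connected.
\end{prop}

\begin{proof}
We first show that the projection $T\to Z$ induces an isomorphism on fundamental groups.
Let $F$ be a general fiber of $T\to\PP^1$, identified with its image in $Z$.
Let $T^\circ$ be the union of the smooth fibers.
It is a fiber bundle with the section induced by $\Gamma_+$, so $\pi_1(T^\circ)$ is generated by loops in $F$ and loops in this section.
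The map $\pi_1(T^\circ)\to\pi_1(T)$ is surjective because $T$ is normal.
Loops in the section die in $T$, where the section closes up to a sphere.
Hence $\pi_1(F)\to\pi_1(T)$ is surjective.

The map $f$ is a Lefschetz fibration over the sphere with a section.
Hence $\pi_1(F)\to\pi_1(Z)$ is surjective, and its kernel is normally generated by the vanishing cycles \cite[Lemma~3.2]{ABKP}.
We may choose the vanishing paths to avoid the regular value $0$.
Each of them then lifts under $s\mapsto s^m$ to a path starting at the base point of $F$.
As $T$ is a fiber product, the corresponding thimble lifts to $T$.
So every vanishing cycle is null-homotopic in $T$.
It follows that
\[
\pi_1(T)\cong\pi_1(Z)\cong\pi_1(A)=\Lambda.
\]

Now let $x_0\in T$ be the point of $\Gamma_+$ over $s=0$.
It is fixed by $G$ and maps to the origin of $A$.
Under the above isomorphism, $\gamma$ therefore acts on $\pi_1(T,x_0)=\Lambda$ as $-\tau$.

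Let $q:T\to X$ be the quotient map.
Paths lift through the quotient by a finite group \cite[Chapter~II, Section~6]{Bre72}, and $q^{-1}(q(x_0))=\{x_0\}$.
Hence $q_*:\Lambda\to\pi_1(X)$ is surjective.
From $q\circ\gamma=q$ we get $q_*\circ(1+\tau)=0$.
But $1+\tau=-\tau^2$ by \eqref{eq:tau}, and this is an automorphism of $\Lambda$.
Thus $\pi_1(X)=1$.

By Lemma~\ref{lem:toric}, the space $X$ is obtained from $S$ by collapsing disjoint chains of spheres to points.
These chains are simply connected, so $\pi_1(S)\cong\pi_1(X)=1$.
\end{proof}

\subsection{The action on cohomology}

\begin{prop}\label{prop:trivial}
The automorphism $\alpha$ acts trivially on $H^*(S;\Z)$.
\end{prop}

\begin{proof}
We claim that $e(\Fix\alpha)=e(S)$, and check this separately over $\C^*$ and over $\{0,\infty\}$.

Let $Z^*$, $T^*$, and $S^*$ be the parts of $Z$, $T$, and $S$ lying over $\C^*$.
By Lemma~\ref{lem:critical}, the fibers in $Z^*$ have eight nodes in total and no other singularities.
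Hence
\[
e(Z^*)=e(\C^*)e(F)+8=8.
\]
The fixed locus of $\tau$ in $Z^*$ consists of two copies of $\C^*$ and eight points, so it also has Euler characteristic $8$.
The maps $T^*\to Z^*$ and $T^*\to S^*$ are unramified coverings of degrees $m$ and $6$.
They restrict to equivariant isomorphisms on fibers, so the fixed locus in $T^*$ is the full preimage of the fixed locus under either map.
Therefore
\begin{equation}\label{eq:open}
e(S^*)=e(S^*\cap\Fix\alpha)=\frac{8m}{6}=8n+4.
\end{equation}

Next, $\gamma^4(z,s)=(\tau(z),\epsilon^4s)$ agrees with $(\tau(z),s)$ when $s=0$ or $s=\infty$.
Hence $\alpha$ fixes the fibers of $X$ over $0$ and $\infty$ pointwise.
On $S$, it consequently fixes every nonexceptional component of these fibers pointwise, and it preserves every exceptional chain.

The symmetry group of the dual graph of a chain has order at most two.
Since $\alpha$ has order three, it preserves each curve of each chain and fixes the points where two such curves meet.
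On each of these rational curves, it is either the identity or a rotation with two fixed points.
The complement of $\Fix\alpha$ in $h^{-1}(\{0,\infty\})$ is thus a disjoint union of copies of $\C^*$, and has Euler characteristic zero.
With \eqref{eq:open}, this proves the claim.

The Lefschetz number of a diffeomorphism of finite order equals the Euler characteristic of its fixed locus.
By Proposition~\ref{prop:pi1}, we have $b_1(S)=b_3(S)=0$, so
\[
2+\operatorname{tr}\bigl(\alpha^*\mid H^2(S;\Q)\bigr)=e(\Fix\alpha)=2+b_2(S).
\]
The map $\alpha^*$ is diagonalizable over $\C$ and its eigenvalues are roots of unity, so it is the identity.
Since $S$ is simply connected, $H^*(S;\Z)$ is torsion-free, and the proposition follows.
\end{proof}

\subsection{Holomorphic 2-forms}

The pull-back of $\Omega$ to $T$ is $G$-invariant, so it defines a meromorphic 2-form on $S$.
We continue to denote these forms by $\Omega$.

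\begin{prop}\label{prop:forms}
The forms $h^i\Omega$ with $-n\leq i\leq n$ are a basis of $H^0(S,K_S)$.
In particular, $p_g(S)=2n+1$ and $\chi(\mathcal O_S)=2n+2$.
\end{prop}

\begin{proof}
Let $\widetilde T$ be the minimal resolution of $T$.
A meromorphic 2-form on a smooth projective surface is holomorphic if and only if it is square-integrable.
This condition can be tested after pulling back by a dominant generically finite rational map.
Hence
\[
H^0(S,K_S)=H^0(\widetilde T,K_{\widetilde T})^G.
\]

Let $\theta$ be an element of this space.
By Proposition~\ref{prop:trivial}, it is invariant under $(z,s)\mapsto(\tau(z),s)$.
On a general fiber, $\theta/ds$ and $\Omega/ds$ are then $\tau$-invariant holomorphic 1-forms.
By \eqref{eq:genus1} they are proportional.
So $\theta=r(s)\Omega$ for a rational function $r$.

We read off the orders of $\Omega$ on $T$ from \eqref{eq:KZ} and the ramification of $T\to Z$.
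The order is $0$ along every component of a fiber over $\C^*$.
It is $m-1$ along $F_0$ and along each $E_j$, and it is $2m-1$ along $R$.
The fibers of $T$ are reduced.
It follows that $r(s)\Omega$ is holomorphic on the smooth locus of $T$ exactly when $r$ is a linear combination of the $s^j$ with $|j|\leq m-1$.
Such forms extend holomorphically to $\widetilde T$, because the singularities of $T$ are rational double points.

Finally, $\gamma$ multiplies $s^j\Omega$ by $\epsilon^j$.
The invariant forms correspond to $j=6i$ with $|6i|\leq6n+2$, that is, to $|i|\leq n$.
\end{proof}

\section{The minimal models}\label{sec:invariants}

\subsection{The two twisted fibers}

Let $C_0$, $C_R$, and $C_E$ be the proper transforms in $S$ of the images of $F_0$, $R$, and $E_1\cup E_2\cup E_3$.
Let $\Sigma_\pm\subset S$ be the sections of $h$ induced by $\Gamma_\pm$.

\begin{lem}\label{lem:fibers}
The fibers of $h:S\to\PP^1$ over $0$ and $\infty$ are trees of smooth rational curves, with $9$ and $3n+9$ components respectively.
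Every component has self-intersection at most $-2$.
Moreover,
\[
\Sigma_+^2=-(n+2),\qquad \Sigma_-^2=-(n+1),
\]
and the components of these fibers that meet $\Sigma_-$ have self-intersections $-6$ and $-3$.
\end{lem}

\begin{proof}
Lemmas~\ref{lem:critical} and~\ref{lem:iota} list the points of $T$ with nontrivial stabilizer.

\emph{The fiber over $0$.}
In the coordinates given by Lemma~\ref{lem:pencil}(3), the action of $\gamma$ at the two points on $\Gamma_\pm$ is
\[
(u,s)\mapsto(\epsilon^{-1}u,\epsilon s),\qquad (v,s)\mapsto(\epsilon v,\epsilon s).
\]
These points give singularities of types $A_5$ and $\frac16(1,1)$.
The six other fixed points of $\gamma^3$ on $F_0$ give two singularities of type $A_1$.
The resolutions, and the multiplicities of their curves in the divisor of $h=s^6$, are as follows.
Chains are read starting from $C_0$.
\[
\begin{array}{c|c|c|c}
\text{type}&\text{number}&\text{self-intersections}&\text{multiplicities}\\ \hline
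A_5\ (\text{on }\Gamma_+)&1&-2,-2,-2,-2,-2&5,4,3,2,1\\
\frac16(1,1)\ (\text{on }\Gamma_-)&1&-6&1\\
A_1&2&-2&3
\end{array}
\]
The curve $C_0\cong F_0/G$ has multiplicity $6$.
It is rational, by the Hurwitz formula $4=6(2g(C_0)-2)+5+5+6$.
Its intersection number with the whole fiber is zero, so
\[
C_0^2=-\frac{5+1+3+3}{6}=-2.
\]
The fiber is a tree with $1+5+1+2=9$ components.

\emph{The fiber over $\infty$.}
Along $R$, away from the singular points of $T$, the involution $\gamma^3$ is a reflection.
After dividing by it, we have coordinates $(y,\sigma^2)$ at the point on $\Gamma_+$ and $(1/y,\sigma^2)$ at the point on $\Gamma_-$.
In these coordinates $\gamma$ has eigenvalues $(\omega,\omega^{-1})$ and $(\omega^{-1},\omega^{-1})$.
These points give singularities of types $A_2$ and $\frac13(1,1)$ on the image of $R$.
The nine isolated fixed points of $\gamma^3$ on $F_\infty$ give three singularities of type $A_1$ on the image of the $E_j$.
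Including the chain of Lemma~\ref{lem:toric}, which joins $C_R$ to $C_E$, we obtain the following table.
Chains are read starting from $C_R$.
\[
\begin{array}{c|c|c|c}
\text{type}&\text{number}&\text{self-intersections}&\text{multiplicities}\\ \hline
A_2\ (\text{on }\Gamma_+)&1&-2,-2&2,1\\
\frac13(1,1)\ (\text{on }\Gamma_-)&1&-3&1\\
\text{Lemma~\ref{lem:toric}}&1&-2,\ldots,-2,-3&3,\ldots,3\\
A_1&3&-2&3
\end{array}
\]
The curves $C_R\cong R/\langle\tau\rangle$ and $C_E\cong E/\{\pm1\}$ are rational, with multiplicities $3$ and $6$.
As before,
\[
C_R^2=-\frac{2+1+3}{3}=-2,\qquad C_E^2=-\frac{3+3\cdot3}{6}=-2.
\]
The fiber is a tree with $2+2+1+(3n+1)+3=3n+9$ components.

\emph{The sections.}
The sections of $T$ induced by $\Gamma_\pm$ lie in the smooth locus and have self-intersection $-m$.
Each is $G$-invariant with trivial generic stabilizer.
Their images in $X$ therefore have rational self-intersection $-m/6$.

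At each singular point through which it passes, such an image comes from a coordinate axis in the coordinates used above.
Its proper transform meets an end of the exceptional chain transversally.
Passing to the proper transform thus lowers the self-intersection by $k/(k+1)$ at a point of type $A_k$, and by $1/k$ at a point of type $\frac1k(1,1)$.
This gives
\[
\Sigma_+^2=-\frac m6-\frac56-\frac23=-(n+2),\qquad
\Sigma_-^2=-\frac m6-\frac16-\frac13=-(n+1).
\]
The last assertion is read from the two tables.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A tree of $k$ spheres has Euler characteristic $k+1$.
By \eqref{eq:open} and Lemma~\ref{lem:fibers},
\[
e(S)=(8n+4)+10+(3n+10)=11n+24.
\]
Noether's formula and Proposition~\ref{prop:forms} then give
\[
K_S^2=12(2n+2)-(11n+24)=13n.
\]

By Proposition~\ref{prop:forms} and \eqref{eq:KZ}, the divisor of $\Omega$ on $S$ is effective and is supported on
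\[
\Sigma_+\cup\Sigma_-\cup h^{-1}(0)\cup h^{-1}(\infty).
\]
A $(-1)$-curve has negative intersection with $K_S$, so it must be one of these curves.

If $n\geq1$, Lemma~\ref{lem:fibers} shows that there is no $(-1)$-curve, and we put $S_n=S$.
If $n=0$, the only one is $\Sigma_-$, and we let $S_0$ be its contraction.
Then $K_{S_0}^2=1$.
The two fiber components meeting $\Sigma_-$ acquire self-intersections $-5$ and $-2$, and $\Sigma_+$ is disjoint from $\Sigma_-$.
So the same argument shows that $S_0$ has no $(-1)$-curve.
In all cases, $S_n$ is a minimal surface with $p_g>0$ and $K^2>0$, and hence is of general type.

The surface $S_n$ is simply connected by Proposition~\ref{prop:pi1}.
When $n=0$, the automorphism $\alpha$ preserves $\Sigma_-$ and descends to $S_0$.
The map $H^*(S_n;\Z)\to H^*(S;\Z)$ is injective and equivariant, so $\alpha\in\Aut_\Z(S_n)$ by Proposition~\ref{prop:trivial}.

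It remains to show that $|\Aut_\Q(S_n)|\leq3$ for $n\geq1$.
This group is finite, since $S_n$ is of general type.
It fixes the holomorphic forms $\Omega$ and $h\Omega$, and hence the function $h$.
It therefore acts faithfully on a general fiber $F$ of $h$, preserving the 1-form $\Omega/dh$.

The group also preserves $\Sigma_+$, because an irreducible curve of negative self-intersection is the only irreducible curve in its numerical class.
So it fixes the point $P=\Sigma_+\cap F$, and acts faithfully on the tangent line $T_PF$.
By \eqref{eq:KZ}, the form $\Omega/dh$ has a zero of order exactly two at $P$.
An automorphism fixing $P$ and preserving this form acts on $T_PF$ by a cube root of unity.
Hence the group has order at most three, and equals $\langle\alpha\rangle$.
\end{proof}

\section{Questions}

\subsection{Smooth isotopy}

The isotopy in Corollary~\ref{cor:top} is only topological, and our arguments say nothing about smooth isotopy.

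\begin{ques}
Is the automorphism $\alpha$ of $S_n$ smoothly isotopic to the identity for some $n$?
\end{ques}

A positive answer would give a surface of general type that is not rigidified.
A negative answer cannot be proved with a homomorphism to $\Z$ or to a $2$-group, since every such homomorphism vanishes on an element of order three.

\subsection{Other groups}

In the range of \eqref{eq:cai}, the groups $\Z/2$ and $\Z/3$ are now known to act cohomologically trivially.
Only the groups of order four remain.

\begin{ques}
Can $\Z/4$ or $(\Z/2)^2$ act faithfully and cohomologically trivially on surfaces of general type with arbitrarily large $\chi(\mathcal O_S)$?
\end{ques}

The bound \eqref{eq:cai} does not apply to surfaces with small invariants.

\begin{ques}
Is there a surface of general type with a cohomologically trivial automorphism of prime order $p\geq5$?
\end{ques}

\begin{thebibliography}{GGHKP}

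\bibitem[ABKP]{ABKP}
J.~Amor\'os, F.~Bogomolov, L.~Katzarkov, and T.~Pantev,
\emph{Symplectic Lefschetz fibrations with arbitrary fundamental groups},
J. Differential Geom. \textbf{54} (2000).

\bibitem[BHPV]{BHPV}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Bea79]{Bea79}
A.~Beauville,
\emph{L'application canonique pour les surfaces de type g\'en\'eral},
Invent. Math. \textbf{55} (1979).

\bibitem[Bre72]{Bre72}
G.~E. Bredon,
\emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Cai04]{Cai04}
J.-X. Cai,
\emph{Automorphisms of a surface of general type acting trivially in cohomology},
Tohoku Math. J. \textbf{56} (2004).

\bibitem[Cai07]{Cai07}
J.-X. Cai,
\emph{Classification of fiber surfaces of genus 2 with automorphisms acting trivially in cohomology},
Pacific J. Math. \textbf{232} (2007).

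\bibitem[CL18]{CL18}
J.-X. Cai and W.~Liu,
\emph{Automorphisms of surfaces of general type with $q=1$ acting trivially in cohomology},
Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{18} (2018).

\bibitem[CLZ13]{CLZ13}
J.-X. Cai, W.~Liu, and L.~Zhang,
\emph{Automorphisms of surfaces of general type with $q\geq2$ acting trivially in cohomology},
Compos. Math. \textbf{149} (2013).

\bibitem[Cat13]{Cat13}
F.~Catanese,
\emph{A superficial working guide to deformations and moduli},
Handbook of moduli, Vol.~I, International Press, 2013.

\bibitem[CF]{CF}
F.~Catanese and D.~Frapporti,
\emph{Cohomologically or numerically trivial automorphisms of surfaces of general type}, preprint.

\bibitem[CatL21]{CatL21}
F.~Catanese and W.~Liu,
\emph{On topologically trivial automorphisms of compact K\"ahler manifolds and algebraic surfaces},
Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{32} (2021).

\bibitem[FPP16]{FPP16}
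P.~Frediani, M.~Penegini, and P.~Porru,
\emph{Shimura varieties in the Torelli locus via Galois coverings of elliptic curves},
Geom. Dedicata \textbf{181} (2016).

\bibitem[GGHKP]{GGHKP}
D.~Gabai, D.~Gay, D.~Hartman, V.~Krushkal, and M.~Powell,
\emph{Pseudo-isotopies of simply connected 4-manifolds}, arXiv:2311.11196.

\bibitem[Pet79]{Pet79}
C.~A.~M. Peters,
\emph{Holomorphic automorphisms of compact K\"ahler surfaces and their induced actions in cohomology},
Invent. Math. \textbf{52} (1979).

\bibitem[Pir92]{Pir92}
G.~P. Pirola,
\emph{On a conjecture of Xiao},
J. Reine Angew. Math. \textbf{431} (1992).

\bibitem[Qui86]{Q86}
F.~Quinn,
\emph{Isotopy of 4-manifolds},
J. Differential Geom. \textbf{24} (1986).

\bibitem[Rub98]{Rub98}
D.~Ruberman,
\emph{An obstruction to smooth isotopy in dimension 4},
Math. Res. Lett. \textbf{5} (1998).

\bibitem[WW]{WW}
E.~T. Whittaker and G.~N. Watson,
\emph{A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

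\end{thebibliography}

\end{document}
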